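\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Frob}{\operatorname{Frob}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Translation length via Markov partitions]{Asymptotic translation length on fibered faces via Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strenner determined the accumulation points of the graph of the normalized asymptotic translation length in the arc complex on a rational slice of a fully-punctured fibered face. We give a short proof of his theorem that uses neither veering triangulations nor the Minsky--Taylor retraction. By comparing slopes of saddle connections with a single Markov partition, we show that the reciprocal of the translation length is a Frobenius number, up to an error linear in the Thurston norm. The argument does not need the face to be fully-punctured, and it also applies to the curve complex.
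\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected cusped hyperbolic 3-manifold of finite volume, and let $\calF$ be a fibered face of the unit ball of the Thurston norm $\|\cdot\|$ on $H^1(M;\RR)$. Each primitive integral class $\phi$ in the open cone over $\calF$ determines a connected fiber $S_\phi$ and a pseudo-Anosov monodromy $f_\phi$ with stretch factor $\lambda_\phi$. Fried \cite{Fried82} showed that $\|\phi\|\log\lambda_\phi$, viewed as a function of $\phi/\|\phi\|$, extends continuously to $\inter(\calF)$ and tends to infinity at the boundary.

Strenner \cite{Strenner} studied the corresponding problem for
\[
  \ell_\calA(\phi)=\lim_{n\to\infty}\frac{d_\calA(\alpha,f_\phi^n(\alpha))}{n},
\]
the \emph{asymptotic translation length} in the arc complex. Here $\alpha$ is any essential arc of $S_\phi$, and $d_\calA$ is the distance in the graph of isotopy classes of essential arcs, in which disjoint arcs are adjacent.

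Fix $d\ge1$ and a rational subspace $\Sigma\subset H^1(M;\RR)$ of dimension $d+1$ that meets $\inter(\calF)$. The polytope $\Omega=\calF\cap\Sigma$ is called a \emph{rational $d$-dimensional slice}. Let $\calP$ be the set of primitive integral classes in the cone over $\inter(\Omega)$, and define $\mu_d$ on the rational points of $\inter(\Omega)$ by
\[
  \mu_d\bigl(\phi/\|\phi\|\bigr)=\|\phi\|^{1+\frac1d}\,\ell_\calA(\phi),\qquad \phi\in\calP.
\]
We regard elements of $\Sigma$ as linear functions on $V=\Sigma^*$. Let $G\subset V$ be the lattice dual to $\Sigma\cap H^1(M;\ZZ)$, normalize volume so that $G$ has covolume $1$, and put
\[
  K=\{x\in V:\omega(x)\ge0\text{ for all }\omega\in\Omega\}.
\]
This is a polyhedral cone with nonempty interior. The \emph{lattice covering density} $\vartheta(Q)$ of a $d$-dimensional polytope $Q$ is the infimum of $\vol(Q)/\operatorname{covol}(L)$ over the rank $d$ lattices $L$ such that $Q+L$ is the affine span of $Q$.

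\begin{theorem}\label{thm:main}
The function $g\colon\inter(\Omega)\to(0,\infty)$ given by
\begin{equation}\label{eq:g}
  g(\omega)^d=\frac{(d+1)\vol\bigl(K\cap\omega^{-1}([0,1])\bigr)}{\vartheta\bigl(K\cap\omega^{-1}(1)\bigr)}
\end{equation}
is continuous and tends to infinity at $\partial\Omega$. The accumulation points in $\Omega\times\RR$ of the graph of $\mu_d$ form the graph of $g$ when $d=1$. When $d\ge2$, they form the set
\[
  \{(\omega,r):\omega\in\inter(\Omega),\ 0\le r\le g(\omega)\}\cup\bigl(\partial\Omega\times[0,\infty)\bigr).
\]
\end{theorem}

Strenner proved this when $\calF$ is \emph{fully-punctured}, that is, when the monodromies have no singularities other than punctures \cite[Theorems 1.1 and 6.1]{Strenner}; his notation for $\vartheta$ is $\min\operatorname{occ}$. Our purpose is to give a simpler proof. All the topology goes into the following estimate. Throughout, implied constants are independent of $\phi\in\calP$.

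\begin{theorem}\label{thm:frob}
For $\phi\in\calP$, let $\Frob(\phi)$ be the largest integer not in $\phi(G\cap K)$. Then
\[
  \frac{1}{\ell_\calA(\phi)}=\Frob(\phi)+O(\|\phi\|).
\]
\end{theorem}

The number $\Frob(\phi)\ge-1$ exists because $\phi(G\cap K)$ is a semigroup of nonnegative integers that contains two consecutive ones.

The proof in \cite{Strenner} starts from an exact formula for $\ell_\calA(\phi)$ in terms of cycles in a weighted graph. That formula rests on Agol's veering triangulation \cite{Agol} and on the Minsky--Taylor retraction of the arc complex to its edges \cite{MT}. It is valuable for computing examples, but Theorem~\ref{thm:main} is insensitive to errors of size $O(\|\phi\|)$ in $1/\ell_\calA(\phi)$. At this precision, the retraction can be replaced by the observation that \emph{two saddle connections with sufficiently different slopes must cross} (Lemma~\ref{lem:slopes}). An ordinary Markov partition for one monodromy says how different the slopes have to be, for all $\phi$ at once.

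Arcs play such a small role in this argument that it also gives the following extension, which was proposed in the introduction of \cite{Strenner}.

\begin{theorem}\label{thm:curves}
Theorems \ref{thm:main} and \ref{thm:frob} hold for the curve complex in place of the arc complex, with $M$ closed or cusped, after discarding the finitely many classes with $\|\phi\|\le2$.
\end{theorem}

\subsection*{Related results}

The plan of passing from translation lengths to Frobenius numbers, and from there to lattices, is Strenner's. Section~\ref{sec:lattices} is a condensed version of \cite[Section 5]{Strenner}. Its ideas also appear in earlier work on the Frobenius problem: the relation with covering radii is due to Kannan \cite{Kannan}, and density statements like Lemma~\ref{lem:dense} are found in \cite{Schmidt,AG}.

The description of $K$ by cycles of a Markov partition is due to Fried \cite{Fried82a}; see \cite[Appendix A]{Landry} for manifolds with boundary. We include a proof, using the averaging argument for cross sections that goes back to Schwartzman \cite{Schwartzman}. Our slope function is a form of the balance time of Masur and Minsky \cite{MM}. Lower bounds on translation length in terms of the mixing time of a train track were used by Gadre and Tsai \cite{GT}.

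Our upper bound follows the method of Baik, Shin and Wu \cite{BSW}, who built on work of Kin and Shin \cite{KS}. They used an abelian cover to bound curve complex translation lengths by a multiple of $\|\phi\|^{-1-1/d}$ over compact subsets of $\inter(\Omega)$, and they conjectured that this exponent is sharp. This was known for $d=1$ by \cite{GT} and was verified for $d=2$ in \cite{BKSW}. Theorem~\ref{thm:curves} gives sharpness on every rational slice.

\section{Background}\label{sec:background}

\subsection{One surface covering all fibers}

We use the following two classical theorems, which are also the starting point of \cite{Strenner}.

\begin{itemize}
\item (Thurston \cite{Thurston}.) The face $\calF$ is a rational polytope. An integral class in the cone over $\calF$ comes from a fibration if and only if it is in the interior of that cone.
\item (Fried \cite[Expos\'e 14]{FLP}; see also \cite[Corollary 3.2]{McMullen} and \cite[Appendix A]{Landry}.) Consider the suspension flow of one monodromy in this cone. The fiber of any other primitive class in the open cone can be chosen to be a cross section of this flow. Its first return map is pseudo-Anosov, with stable and unstable foliations cut out by those of the flow.
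\end{itemize}

Fix $\phi_0\in\calP$, with fiber $S_0$ and monodromy $f_0$, and use its suspension flow. Evaluating classes on loops gives a surjection $\pi_1(M)\to G$. The corresponding cover is $\tM=\tS\times\RR$, where the space of flow lines $\tS$ is a connected cover of $S_0$, and $h\in G$ acts by
\[
  h(x,t)=(hx,\,t+\phi_0(h)).
\]
We write the group $G$ additively. Its action on $\tS$ preserves the two lifted foliations.

For $\phi\in\calP$, put $G_\phi=G\cap\ker\phi$. By Fried's theorem, $S_\phi$ is the space of flow lines of the infinite cyclic cover $\tM/G_\phi$. Hence
\[
  S_\phi=\tS/G_\phi,\qquad\text{and $h\in G$ descends to }f_\phi^{\phi(h)}.
\]
(This fixes our convention for monodromies; inverting them does not change $\ell_\calA$.) The foliation that the maps $f_\phi$ expand is called \emph{horizontal}, and the other one \emph{vertical}. The singular flat metric of $f_\phi$ lifts to a metric $q_\phi$ on $\tS$, in which $h$ multiplies widths by $\lambda_\phi^{\phi(h)}$ and divides heights by the same factor.

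We count all punctures as \emph{singularities}. A \emph{rectangle} is open, has horizontal and vertical sides, and touches singularities only at its corners, if at all. Rectangles and their singular corners are determined by the foliations alone. So a rectangle in $\tS$ is a Euclidean rectangle in every metric $q_\phi$.

\subsection{Markov partitions}

A pseudo-Anosov map is topologically transitive, its separatrices are dense, and it has no horizontal or vertical saddle connection \cite[Expos\'e 9]{FLP}.

We fix a Markov partition for $f_0$ of the usual kind \cite[Expos\'e 10]{FLP}. This is a decomposition of $S_0-(\partial^v\cup\partial^h)$ into $m$ rectangles. The union $\partial^v$ of the vertical sides consists of an initial segment of every vertical separatrix, the union $\partial^h$ of the horizontal sides is analogous, and
\begin{equation}\label{eq:markov}
  f_0(\partial^v)\subset\partial^v,\qquad f_0^{-1}(\partial^h)\subset\partial^h.
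\end{equation}
(To construct one, draw a unit segment of each vertical separatrix, draw each horizontal separatrix until it hits one of these, and then prolong each vertical segment until it next hits a horizontal one.) Every quadrant at a singularity is a corner of one of the rectangles.

\subsection{Straightening arcs}

Two saddle connections \emph{cross} if they meet transversely at a nonsingular point. The following fact is standard; see for instance \cite[Section 2]{MT}.

\begin{lemma}\label{lem:straight}
An essential arc of $S_\phi$ has a $q_\phi$-geodesic representative, which is a nonempty concatenation of saddle connections. If two arcs are disjoint, then no saddle connection of one crosses a saddle connection of the other.
\end{lemma}

\begin{proof}
The completion of the universal cover is CAT(0). A lift of an essential arc joins two distinct completion points, and we project the geodesic between them. If two such geodesics cross, they have no other common point, by uniqueness of geodesics. Small detours around the completion points in their interiors turn them into proper paths that meet exactly once, transversely, and share no endpoint. The parity of the intersection number depends only on the endpoints, so the corresponding lifts of the arcs meet.
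\end{proof}

\section{Tiles and the dual cone}\label{sec:tiles}

\subsection{The graph $\Gamma$}

Choose lifts $R_1,\dots,R_m\subset\tS$ of the rectangles of the Markov partition. A \emph{tile} is a translate $hR_i$, remembered together with its label $(h,i)$, and its \emph{level} is $\phi_0(h)$. The tiles of level $k$ are the lifts of the image of the partition under $f_0^k$. A point is \emph{generic} if it lies in a tile of every level. Generic points are dense.

Write $X\preceq Y$ if the tiles $X$ and $Y$ intersect and the level of $X$ is at most that of $Y$. In this case \eqref{eq:markov} shows that the vertical sides of $Y$ miss $X$ and the horizontal sides of $X$ miss $Y$. Thus \emph{every component of $X\cap Y$ is a rectangle with the full width of $X$ and the full height of $Y$}. Write $X\prec Y$ if, moreover, some component has no singular corner.

Such pairs exist. Indeed, take tiles of levels $-k$ and $k$ around a generic point. The component of their intersection that contains the point shrinks to it as $k\to\infty$.

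If $X\preceq Y\preceq Z$, then any component of $X\cap Y$ meets any component of $Y\cap Z$ in a component of $X\cap Z$. So $\preceq$ is transitive, and
\begin{equation}\label{eq:strict}
  X'\preceq X\prec Y\preceq Y'\quad\Longrightarrow\quad X'\prec Y'.
\end{equation}

Let $\Gamma$ be the finite directed graph on $\{1,\dots,m\}$ with an edge of \emph{weight} $h$ from $i$ to $j$ whenever $R_i\preceq hR_j$ and $\phi_0(h)=1$. The weight of a path is the sum of the weights of its edges. Then
\begin{equation}\label{eq:paths}
  R_i\preceq hR_j\quad\Longleftrightarrow\quad h\text{ is the weight of a path from $i$ to $j$}.
\end{equation}
One direction is transitivity of $\preceq$. For the other, list the tiles of intermediate levels around a generic point of $R_i\cap hR_j$. Since $f_0$ is topologically transitive, $\Gamma$ is strongly connected.

Let $B\subset G$ be the finite set of weights of simple cycles of $\Gamma$. Note that $\phi_0>0$ on $B$. By deleting simple cycles one at a time, we can write the weight of any path of length $T$ as
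\begin{equation}\label{eq:decompose}
  b_1+\dots+b_s+O(1),\qquad b_1,\dots,b_s\in B,\quad s\ge T/m-1.
\end{equation}

\subsection{The group and the cone generated by cycles}

\begin{lemma}\label{lem:group}
The set $B$ generates the group $G$.
\end{lemma}

\begin{proof}
Otherwise $B$ lies in a proper subgroup $G'$ of finite index, and so does the weight of every closed path. By \eqref{eq:paths}, the open set $G'R_1$ misses $hR_1$ for $h\notin G'$. Its image in the connected finite cover $\tS/(G'\cap G_{\phi_0})$ of $S_0$ is therefore open and not dense. But this image is invariant under any element of $G'$ on which $\phi_0$ is positive. Such an element acts as a lift of a power of $f_0$, so it is pseudo-Anosov and topologically transitive, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cone}
The set $B$ generates the cone $K$. In particular, every $\phi\in\calP$ is positive on $B$.
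\end{lemma}

\begin{proof}
If $b\in B$, then $R_i\preceq bR_i$ for some $i$, so $bR_i$ is at least as wide as $R_i$ in every metric $q_\phi$. Hence $\phi(b)\ge0$ for all $\phi\in\calP$, and $B\subset K-\{0\}$.

Suppose that $B$ generates a smaller cone. Then some class in $\Sigma$ outside the cone $C=\RR_{\ge0}\Omega$ is nonnegative on $B$. The segment from this class to $\phi_0$ meets $\partial C$ in a class that is positive on $B$. As $C$ is rational, there is also an integral class $\psi\in\partial C$ that is positive on $B$. We show that $\psi$ comes from a fibration, contradicting Thurston's theorem.

For this proof, replace each puncture of $S_0$ by its circle of directions. The map $f_0$ extends, $M$ becomes compact, and the tiles have compact closures. Choose a continuous function $u\colon\tM\to\RR$ with $u\circ h=u+\psi(h)$ for all $h\in G$. It is bounded on each $R_i\times[0,1]$, so $u(x,t)=\psi(h)+O(1)$ when $x$ lies in a tile $hR_i$ of level $\lfloor t\rfloor$. By \eqref{eq:paths} and \eqref{eq:decompose}, there is an integer $T>0$ such that
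\[
  u(x,t+T)-u(x,t)\ge1
\]
for all $t$ and all generic $x$, and hence for all $x$. The average
\[
  U(x,t)=\frac1T\int_0^Tu(x,t+s)\,ds
\]
satisfies $U\circ h=U+\psi(h)$ and $\partial U/\partial t\ge1/T$. It therefore descends to a fibration $M\to\RR/\ZZ$ in the class $\psi$, locally trivialized by the flow lines.
\end{proof}

\subsection{Which tiles intersect}

\begin{proposition}\label{prop:tiles}
There is $z\in G\cap K$ such that for all $i,j$ and all $h\in G$,
\[
  h\in K+z\ \Longrightarrow\ R_i\prec hR_j,
  \qquad\text{and}\qquad
  R_i\preceq hR_j\ \Longrightarrow\ h\in K-z.
\]
\end{proposition}

\begin{proof}
We show that any $z\in G$ sufficiently deep in $K$ works. For the second implication, this follows from \eqref{eq:paths}, \eqref{eq:decompose} and $B\subset K$.

For the first, let $\NN B$ be the monoid generated by $B$. We begin with a standard rounding argument, also used in \cite[Lemma 4.1]{Strenner}. By Lemma~\ref{lem:cone}, each element of $G\cap K$ is a nonnegative real combination of $B$. Rounding down the coefficients gives $G\cap K\subset\NN B+E$ for a finite set $E\subset G$. By Lemma~\ref{lem:group}, a large multiple $z_0$ of $\sum_{b\in B}b$ satisfies $z_0+E\subset\NN B$. Hence $z_0+(G\cap K)\subset\NN B$.

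Now fix a pair $R_k\prec h_0R_l$. Choose a path from $i$ to $k$ that visits every vertex, and a path from $l$ to $j$, of weights $p$ and $p'$. Arbitrary cycles can be inserted into the first path. So \eqref{eq:strict} and \eqref{eq:paths} give $R_i\prec hR_j$ for all $h\in p+h_0+p'+\NN B$, and this set contains a translate of $G\cap K$.
\end{proof}

\section{Asymptotic translation length via slopes}\label{sec:slopes}

Fix $\phi\in\calP$, write $S=S_\phi$ and $f=f_\phi$, and measure everything in $q_\phi$.

\subsection{Slopes of saddle connections}

For a rectangle or saddle connection $X$, define
\[
  \tau(X)=\frac{\log\bigl(\operatorname{width}(X)/\operatorname{height}(X)\bigr)}{2\log\lambda_\phi}.
\]
Then $\tau(hX)=\tau(X)+\phi(h)$ in $\tS$, and $\tau(f(X))=\tau(X)+1$ in $S$. If $X\preceq Y$, then $\tau(X)\le\tau(Y)$. Applying this to a fixed path between each ordered pair of vertices of $\Gamma$ gives $\tau(R_j)-\tau(R_i)=O(\|\phi\|)$. Therefore
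\begin{equation}\label{eq:tau}
  \tau(hR_j)-\tau(h'R_i)=\phi(h-h')+O(\|\phi\|).
\end{equation}

A saddle connection \emph{traverses} a rectangle \emph{horizontally} if a subsegment runs through the rectangle from one vertical side to the other, corners included. Vertical traversal is defined in the same way.

\begin{lemma}\label{lem:traverse}
Every saddle connection $\sigma$ in $\tS$ traverses some tile $X$ horizontally and some tile $Y$ vertically, where $\tau(X)$ and $\tau(Y)$ are both $\tau(\sigma)+O(\|\phi\|)$.
\end{lemma}

\begin{proof}
For each $k\in\ZZ$, the segment $\sigma$ starts by entering a tile $X_k$ of level $k$ from a corner. We have $X_k\preceq X_{k+1}$. Since $\phi$ is positive on $B$, \eqref{eq:decompose} and \eqref{eq:tau} show that $\tau(X_k)\to\pm\infty$ as $k\to\pm\infty$. Choose $k$ with
\[
  \tau(X_k)\le\tau(\sigma)\le\tau(X_{k+1}).
\]
Then $\sigma$ is at most as steep as the diagonal of $X_k$ and at least as steep as the diagonal of $X_{k+1}$. It cannot end inside a tile, so it traverses $X_k$ horizontally and $X_{k+1}$ vertically. Finally, $\tau(X_{k+1})-\tau(X_k)=O(\|\phi\|)$ by \eqref{eq:tau}, because $\Gamma$ has finitely many edges.
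\end{proof}

\begin{lemma}\label{lem:slopes}
There is a constant $c$, independent of $\phi$, such that any two saddle connections $\sigma,\sigma'$ in $S$ that do not cross satisfy
\[
  \tau(\sigma)-\tau(\sigma')\le\Frob(\phi)+c\|\phi\|.
\]
\end{lemma}

\begin{proof}
We may assume $\tau(\sigma)\ne\tau(\sigma')$, so that $\sigma$ and $\sigma'$ have no nonsingular point in common. By Lemma~\ref{lem:traverse} and \eqref{eq:tau}, a lift of $\sigma$ traverses a tile $hR_j$ horizontally and a lift of $\sigma'$ traverses a tile $h'R_i$ vertically, with
\[
  \tau(\sigma)-\tau(\sigma')=\phi(h-h')+O(\|\phi\|).
\]
So it suffices to prove that $\phi(h-h'-z)\le\Frob(\phi)$, where $z$ is given by Proposition~\ref{prop:tiles}.

If this fails, then $\phi(h-h'-z)\in\phi(G\cap K)$. After moving the lift of $\sigma$ and its tile by an element of $G_\phi$, we have $h-h'\in K+z$, and hence $h'R_i\prec hR_j$. Let $D$ be a component of $h'R_i\cap hR_j$ with no singular corner. It has the full height of $hR_j$, so the lift of $\sigma$ traverses it horizontally. It has the full width of $h'R_i$, so the lift of $\sigma'$ traverses it vertically. The two lifts therefore meet in the closure of $D$, at a nonsingular point. This is a contradiction.
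\end{proof}

\subsection{Disjoint iterates}

\begin{lemma}\label{lem:disjoint}
Suppose that $a\subset\tS$ has an open neighborhood covered by the closures of finitely many tiles, and let $\bar a$ be its image in $S$. There is $z'\in G\cap K$, independent of $\phi$, such that if $N=\Frob(\phi)-\phi(z')$ exceeds $\phi(z')$, then $\bar a\cap f^N(\bar a)=\emptyset$.
\end{lemma}

\begin{proof}
If $a$ meets $ha$, then the neighborhood and its translate by $h$ share a generic point. So $X$ meets $hY$ for two of the finitely many tiles, and either $X\preceq hY$ or $hY\preceq X$. By Proposition~\ref{prop:tiles},
\[
  h\in(K-z')\cup(z'-K)
\]
for some $z'\in G\cap K$ depending only on these tiles. If $h\in K-z'$, then $\phi(h+z')\ne\Frob(\phi)$. If $h\in z'-K$, then $\phi(h)\le\phi(z')<N$. In both cases $\phi(h)\ne N$, which proves the lemma.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
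\emph{Step 1 (Lower bound on $\ell_\calA$).}
Let $\alpha_0,\dots,\alpha_k=f^n(\alpha_0)$ be a path in the arc complex, where $n\ge1$. Choose a saddle connection $\sigma_i$ in the geodesic representative of each $\alpha_i$, with $\sigma_k=f^n(\sigma_0)$. By Lemmas \ref{lem:straight} and \ref{lem:slopes},
\[
  n=\tau(\sigma_k)-\tau(\sigma_0)\le k\bigl(\Frob(\phi)+c\|\phi\|\bigr).
\]
Hence $\ell_\calA(\phi)>0$ and $1/\ell_\calA(\phi)\le\Frob(\phi)+c\|\phi\|$.

\smallskip
\emph{Step 2 (Upper bound on $\ell_\calA$).}
Follow a horizontal and a vertical separatrix from a puncture of $S_0$ to a common point. Lift the resulting path to a path $a\subset\tS$, chosen independently of $\phi$. Its two ends run along sides of tiles of level $0$ and the rest is compact, so Lemma~\ref{lem:disjoint} applies to $a$.

The image $\bar a\subset S$ consists of an embedded horizontal segment and an embedded vertical segment. Follow the first from its puncture until it first meets the second, and then follow the second back to its puncture. This gives an embedded arc $\alpha\subset\bar a$. A lift of $\alpha$ to the completed universal cover consists of two different geodesics issuing from one point, so its endpoints are distinct and $\alpha$ is essential.

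If $N=\Frob(\phi)-\phi(z')$ exceeds $\phi(z')$, then $d_\calA(\alpha,f^N(\alpha))\le1$, so $1/\ell_\calA(\phi)\ge N$. Otherwise $\Frob(\phi)\le2\phi(z')$. In both cases $1/\ell_\calA(\phi)\ge\Frob(\phi)-2\phi(z')$.
\end{proof}

\section{Lemmas on lattice coverings}\label{sec:lattices}

Let $e\in V$ be the vector on which every element of $\Omega$ equals $1$, so that $\phi(e)=\|\phi\|$ for $\phi\in\calP$. Let $\pi\colon V\to W=V/\RR e$ be the projection. Normalize volume in $W$ so that $\pi(v_1),\dots,\pi(v_d)$ span a parallelepiped of volume $|\det(e,v_1,\dots,v_d)|$, the determinant being taken in a basis of $G$. Let $\calL$ be the space of lattices of covolume $1$ in $W$. It is connected, and it is a single point when $d=1$.

If $v_1,\dots,v_d$ is a basis of $G_\phi$, then $\det(\,\cdot\,,v_1,\dots,v_d)=\pm\phi$. So $\pi(G_\phi)$ has covolume $\|\phi\|$, and
\[
  L_\phi=\|\phi\|^{-1/d}\,\pi(G_\phi)\in\calL.
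\]
For $\omega\in\inter(\Omega)$, the polytope
\[
  Q_\omega=\pi\bigl(K\cap\omega^{-1}(1)\bigr)=\{x\in W:(\omega-\eta)(x)\le1\text{ for all }\eta\in\Omega\}
\]
is the polar of $\omega-\Omega\subset W^*$. It is therefore compact, has $0$ in its interior, and depends continuously on $\omega$. Its \emph{covering radius} with respect to $L\in\calL$ is
\[
  \rho(\omega,L)=\min\{t>0:L+tQ_\omega=W\}.
\]
A covering has density at least $1$, so $\vartheta(Q_\omega)=\inf_L\rho(\omega,L)^d\vol(Q_\omega)\ge1$. By the formula for the volume of a pyramid, the numerator in \eqref{eq:g} is $\vol(Q_\omega)$. Thus \eqref{eq:g} says that
\begin{equation}\label{eq:g-rho}
  \frac1{g(\omega)}=\inf_{L\in\calL}\rho(\omega,L).
\end{equation}
Equivalently, $g(\omega)^d$ is the supremum of the covolumes of all lattices $L$ with $L+Q_\omega=W$.

\begin{lemma}\label{lem:rho}
The functions $\rho$ and $g$ are continuous, and $g(\omega)\to\infty$ as $\omega\to\partial\Omega$. If $d\ge2$, then $\rho(\omega,\cdot)$ is unbounded for each $\omega$.
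\end{lemma}

\begin{proof}
If $\omega'$ is close to $\omega$ and $A\in SL(W)$ is close to the identity, then $(1-\varepsilon)Q_\omega\subset A^{-1}Q_{\omega'}\subset(1+\varepsilon)Q_\omega$. So $\rho(\omega',AL)/\rho(\omega,L)$ is close to $1$, uniformly in $L$. This proves both continuity statements.

The sets $\omega-\Omega$ are uniformly bounded, so their polars $Q_\omega$ contain a fixed ball about $0$. As $\omega\to\partial\Omega$, the boundary of $\omega-\Omega$ approaches $0$, so $Q_\omega$ contains a vector whose length tends to infinity. By convexity it contains a parallelepiped whose volume tends to infinity. A parallelepiped tiles $W$ under a lattice, so its volume is at most $g(\omega)^d$.

If $d\ge2$, there are lattices in $\calL$ contained in arbitrarily widely spaced parallel hyperplanes. Their covering radii are unbounded.
\end{proof}

\begin{lemma}\label{lem:kannan}
For $\phi\in\calP$ and $\omega=\phi/\|\phi\|$, we have
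\[
  \Frob(\phi)=\|\phi\|^{1+\frac1d}\rho(\omega,L_\phi)+O(\|\phi\|).
\]
\end{lemma}

\begin{proof}
Put $r=\|\phi\|^{1/d}\rho(\omega,L_\phi)$. For $t>0$, the map $\pi$ identifies the hyperplane $\omega^{-1}(t)$ with $W$, and its intersection with $K$ with $tQ_\omega$. So $K+G_\phi$ contains $\omega^{-1}(t)$ if and only if $t\ge r$. On the other hand, $\Frob(\phi)$ is the largest value of $\phi$ at a point of $G$ outside $K+G_\phi$. Hence $\Frob(\phi)<\|\phi\|r$.

Conversely, choose $y\notin K+G_\phi$ with $\omega(y)=r-1$. The cone $K$ contains a bounded fundamental domain for $G$, so $y=x+p$ with $x\in G$, $p\in K$ and $p=O(1)$. Then $x\notin K+G_\phi$, so $\Frob(\phi)\ge\phi(x)=\|\phi\|r+O(\|\phi\|)$.
\end{proof}

The perturbation in the next proof is the one in \cite[Lemmas 5.8 and 5.9]{Strenner}.

\begin{lemma}\label{lem:dense}
Every $(\omega,L)\in\inter(\Omega)\times\calL$ is a limit of pairs $(\phi_k/\|\phi_k\|,L_{\phi_k})$ with $\phi_k\in\calP$ and $\|\phi_k\|\to\infty$.
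\end{lemma}

\begin{proof}
A tuple $(v_1,\dots,v_d)$ in $V$ with $\det(e,v_1,\dots,v_d)\ne0$ determines a pair $(\omega,L)$ as follows: $\omega$ vanishes on the $v_i$ and has $\omega(e)=1$, and $L$ is the lattice spanned by the $\pi(v_i)$, rescaled to covolume $1$. Every pair arises in this way. The pair depends continuously on the tuple and does not change when the tuple is scaled. The set of limits in the statement is closed, so we may assume that the $v_i$ are rational, and then that they lie in $G$.

Choose a basis $e_0,\dots,e_d$ of $G$ such that each $v_i$ is an integral combination of $e_0,\dots,e_{i-1}$. For every integer $k$, the vectors
\[
  e_0,\quad kv_1+e_1,\quad\dots,\quad kv_d+e_d
\]
also form a basis of $G$, since the transition matrix is unitriangular. So the last $d$ of them form a basis of $G\cap\ker\phi_k$ for a primitive integral class $\phi_k$, which we choose with $\phi_k(e)\ge0$. The tuples $(v_i+e_i/k)$ converge to $(v_i)$. Hence $\phi_k\in\calP$ for large $k$, the associated pairs converge to $(\omega,L)$, and $\|\phi_k\|\sim k^d|\det(e,v_1,\dots,v_d)|\to\infty$.
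\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about $g$ are in Lemma~\ref{lem:rho}. Theorem~\ref{thm:frob} and Lemma~\ref{lem:kannan} give
\begin{equation}\label{eq:final}
  \frac1{\mu_d(\omega)}=\rho(\omega,L_\phi)+O\bigl(\|\phi\|^{-1/d}\bigr),\qquad\omega=\phi/\|\phi\|,\quad\phi\in\calP.
\end{equation}
Only finitely many integral classes have norm below a given bound, so the error tends to $0$ along every sequence of distinct rational points of $\inter(\Omega)$.

If $d=1$, then $\calL$ is a point and $\rho(\omega,L_\phi)=1/g(\omega)$. Along a sequence of distinct rational points tending to $\omega_\infty$, the values of $\mu_1$ therefore tend to $g(\omega_\infty)$ if $\omega_\infty\in\inter(\Omega)$, and to infinity if $\omega_\infty\in\partial\Omega$. So the accumulation set is the graph of $g$.

Let $d\ge2$. By \eqref{eq:g-rho} and \eqref{eq:final}, every accumulation point $(\omega,r)$ with $\omega\in\inter(\Omega)$ has $r\le g(\omega)$, and every accumulation point has $r\ge0$. Conversely, Lemma~\ref{lem:dense} and \eqref{eq:final} show that $(\omega,1/\rho(\omega,L))$ is an accumulation point for all $(\omega,L)\in\inter(\Omega)\times\calL$. Since $\calL$ is connected, Lemma~\ref{lem:rho} and \eqref{eq:g-rho} imply that $1/\rho(\omega,\cdot)$ takes every value in $(0,g(\omega))$. The accumulation set is closed and $g$ tends to infinity at $\partial\Omega$, so it contains the whole set in the statement.
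\end{proof}

\section{The curve complex}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
We used arcs, and the existence of a puncture, only in Lemma~\ref{lem:straight} and in the two steps of the proof of Theorem~\ref{thm:frob}.

Lemma~\ref{lem:straight} also holds for essential closed curves, provided that the core of a maximal flat cylinder is represented by a boundary component of the cylinder; see \cite[Section 2]{MT}. Indeed, the same parity argument applies, since crossing geodesic lines diverge in both directions and the lifts of the curves stay a bounded distance from them. So Step 1 is unchanged.

For Step 2, note that $\pi_1(\tS)$ contains the commutator subgroup of $\pi_1(M)$, and hence a loxodromic element. Let $a\subset\tS$ be a loop representing it. Then $\bar a$ is neither null-homotopic nor peripheral in $S$, and Lemma~\ref{lem:disjoint} applies because $a$ is compact. If $\bar a$ misses $f^N(\bar a)$, choose a compact connected subsurface $Y\supset\bar a$ that misses $f^N(Y)$. Some component $\alpha$ of $\partial Y$ is essential. Otherwise each component would bound a disk or a once-punctured disk, and one of these would contain $\bar a$ or $f^N(\bar a)$. The curve $\alpha$ is disjoint from $f^N(\alpha)$, and the proof concludes as before.
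\end{proof}

\end{document}
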